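\documentclass{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\R}{{\bf R}}
\newcommand{\Be}{{B_{\epsilon}}}
\newcommand{\Red}{{\mathcal R}}
\newcommand{\Kh}{{\widehat{K}}}

\title{Cutting Short Ropes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We give an elementary proof of Mostovoy's theorem that the fundamental group of
a space of short ropes is the Grothendieck group of the monoid of knots. It rests
on one covering space and two explicit deformations.


\section{Ropes and cuts}

We first recall the setting of \cite{Mos}. Put $A=(0,0,0)$ and $B=(1,0,0)$.
An {\it arc} is a $C^1$ embedding of a closed interval into $\R^3$ with nowhere
vanishing derivative, and a {\it rope} is an arc $r:[0,1]\to\R^3$ that runs from
$A$ to $B$. We write $r=(x,w)$, where $x$ takes values in $\R$ and $w$ in $\R^2$,
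and denote the length of $r$ by $l(r)$. Ropes carry the $C^1$-topology. Those
with $l(r)<1+\epsilon$ form the space $\Be$, and those with $l(r)<3$ are called
{\it short}. All loops are based at the {\it tight rope} $e(t)=(t,0,0)$.

Let $K$ be the commutative monoid of isotopy classes of long knots or,
equivalently, of oriented knots in $S^3$. We write the connected sum additively,
and use the same letter for an element of $K$ and for its image in the
Grothendieck group $\Kh$. A knot $k$ can be slipped onto the tight rope over the
end $A$ and then slipped off over the end $B$. This motion gives an element
$b_{\epsilon}(k)\in\pi_1(\Be)$; the formal definition is in Section~3.

\begin{theorem}[Mostovoy \cite{Mos}]\label{t:main}
Let $0<\epsilon\leqslant 2$. Then $b_{\epsilon}:K\to\pi_1(\Be)$ is a well-defined
homomorphism, and it induces an isomorphism $\Kh\to\pi_1(\Be)$.
\end{theorem}

Call $t\in[0,1]$ a {\it cut} of the rope $r$ if $x'(t)>0$ and the plane through
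$r(t)$ orthogonal to $AB$ meets the rope at no other point. Following \cite{MS},
we call a rope {\it reducible} if it has a cut. Let $\Red$ be the space of
reducible ropes of all lengths. We shall compute the fundamental group in $\Red$,
where there are no lengths to keep track of. The next statement allows this.

\begin{theorem}\label{t:red}
If $0<\epsilon\leqslant 2$, then $\Be$ is contained in $\Red$, and the inclusion
is a based homotopy equivalence.
\end{theorem}

Section~2 describes the earlier proofs and lists the facts about knots that we
need. The group $\pi_1(\Red)$ is found in Section~3. In Section~4 we prove
Theorem~\ref{t:red} and deduce Theorem~\ref{t:main}, and Section~5 contains
some remarks.


\section{Background: earlier proofs and knot types}

In \cite{Mos} (we follow the arXiv version) injectivity is proved by replacing a
two-parameter family of ropes with an analytic one, triangulating it, and
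comparing it with McCord's model of the classifying space $BK$ by means of a
quasifibration. Surjectivity comes from a codimension count and from the
contractibility of two subspaces of $\Be$. The contraction is built in several
stages, each of which must respect the bound on length.

Moriya and Sakai \cite{MS} proved more, namely that $B_2$ is weakly equivalent to
the classifying space of the topological monoid of long knots. They use nerves of
topological categories and the spaces of manifolds of Galatius and
Randal-Williams \cite{GRW}, together with Mostovoy's contraction.

We use no result of these papers, but we do use their ideas. Mostovoy observed
that a short rope has cuts and that there are knots between them. He also
contracts spaces of ropes by truncating the ropes, and he tightens a rope by
flattening it and stretching it near its cuts. Moriya and Sakai introduced a
version of the space $\Red$, covered it according to the position of a cut as in
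\cite{GRW}, and showed that it is weakly equivalent to $B_2$.

Three things make the present proof shorter. The knots between cuts are used as
the transition functions of a covering space, so that neither classifying spaces
nor analytic approximation are needed. A rope is truncated at both ends at once,
and the resulting two-parameter family yields both the generators of $\pi_1$ and
the relations among them. Finally, the tightening is a straight-line homotopy,
and its one length estimate is the triangle inequality.

\medskip

The {\it extension} of an arc $f$ is obtained by attaching a ray in the direction
$(-1,0,0)$ to its initial point and a ray in the direction $(1,0,0)$ to its
terminal point. If the extension is embedded, it is a piecewise smooth long knot,
and we denote its class by $\kappa(f)\in K$. For an arc reduced to a point we put
$\kappa=0$. Let $N$ be the space of ropes for which both $0$ and $1$ are cuts.
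These are the one-string tangles in the slab $0\leqslant x\leqslant 1$.

\begin{itemize}
\item[(K1)] The class $\kappa$ is constant along any path of arcs whose
extensions are embedded.
\item[(K2)] Suppose that the extension of $f$ is embedded, and that a plane
orthogonal to $AB$ meets it only once, transversally, at an interior point of
$f$. Then $\kappa(f)$ is the sum of the classes of the two arcs into which this
point divides $f$.
\item[(K3)] The map $\kappa:\pi_0(N)\to K$ is a bijection.
\end{itemize}

These statements only translate the usual definitions of isotopy and of connected
sum (see \cite[Chapter~1]{CDM}) into the language of arcs. For (K3), note that a
rope in $N$ is a graph over $AB$ near its ends and can be straightened there, and
that a compactly supported isotopy of long knots can be scaled down to fit into
the slab.

The corners of an extension cause no trouble in (K1), even if they are cusps.
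Along the given path of arcs, compactness provides $\rho>0$ such that every sphere
of radius at most $\rho$ about an end of the arc meets the extension
transversally in exactly two points. The part of the extension inside the ball of
radius $\rho$ is therefore unknotted and may be replaced by a chord. The new
corners have non-zero angles and can be rounded continuously along the path.


\section{Spaces of reducible ropes}

Let $W_L$ be the set of ropes that miss the open ray of the line $AB$ to the left
of $A$, and $W_R$ the set of those that miss the open ray to the right of $B$.
A loop of ropes $L_T$, $0\leqslant T\leqslant 1$, is a {\it $k$-loop} if, for some
$X\in[0,1]$,
\[ L_T\in W_R \ \text{ for } T\leqslant X,\qquad
   L_T\in W_L \ \text{ for } T\geqslant X,\qquad \kappa(L_X)=k. \]
In \cite{Mos}, $b_{\epsilon}(k)$ is defined as the class of a $k$-loop in $\Be$
which is {\it generic}: the extension of $L_T$ is embedded except at finitely many
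moments, when it has a single transversal double point. We shall see that for
$\epsilon\leqslant 2$ such loops exist, and that all $k$-loops in $\Be$, generic
or not, are homotopic.

Consider the difference quotient of $x$,
\[ m_r(t,u)=\int_0^1 x'\bigl(t+\theta(u-t)\bigr)\,d\theta . \]
It is continuous in $(r,t,u)$, and $t$ is a cut of $r$ if and only if
$m_r(t,u)>0$ for all $u\in[0,1]$. Hence {\it being a cut is an open condition on
the pair $(r,t)$.} In particular, the sets
\[ U_t=\{\,r \mid t \text{ is a cut of } r\,\},\qquad 0\leqslant t\leqslant 1, \]
form an open cover of $\Red$. Note that $U_0\subset W_L$, $U_1\subset W_R$ and
$U_0\cap U_1=N$. The space $\Red$ is open in the affine space of all $C^1$ paths
from $A$ to $B$, so it is locally path-connected.

\begin{prop}\label{p:flux}
There is a homomorphism $\Phi:\pi_1(\Red)\to\Kh$ which takes the value $k$ on
every $k$-loop in $\Red$.
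\end{prop}

\begin{proof}
If $s\leqslant t$ are cuts of $r$, the arc $r|_{[s,t]}$ lies between the planes
through its ends, so its extension is embedded. Put
\[ k_r(s,t)=\kappa(r|_{[s,t]}),\qquad k_r(t,s)=-k_r(s,t). \]
By (K2), the identity $k_r(s,t)+k_r(t,u)=k_r(s,u)$ holds in $\Kh$ for any three
cuts. By (K1), $k_r(s,t)$ is a locally constant function of $r\in U_s\cap U_t$.

A {\it marking} of a reducible rope $r$ is a function $h$ from its set of cuts to
$\Kh$ such that $h(s)-h(t)=k_r(s,t)$ for all cuts $s,t$. The value of a marking
at any one cut can be chosen freely and determines the marking. Thus
$(r,h)\mapsto(r,h(t))$ identifies the set of marked ropes over $U_t$ with
$U_t\times\Kh$, and two such identifications differ by the locally constant
function $k_r(s,t)$. So the marked ropes form a covering space of $\Red$. The
group $\Kh$ acts on it by adding constants, simply transitively on each fibre.
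The markings of $e$ are the constants. Let $\Phi$ be the monodromy homomorphism:
the lift of a loop $L$ that starts at the constant $0$ ends at the constant
$\Phi[L]$.

For a $k$-loop this lift can be written down. For each cut $t$ of $L_T$ put
\[ h_T(t)=\begin{cases}
\kappa(L_T|_{[t,1]})   & \text{if } T\leqslant X,\\
k-\kappa(L_T|_{[0,t]}) & \text{if } T\geqslant X.
\end{cases} \]
These arcs have embedded extensions, because $t$ is a cut and $L_T$ lies in $W_R$
in the first case and in $W_L$ in the second. By (K2) both expressions are
markings, and they agree at $T=X$. By (K1) the lift $(L_T,h_T)$ is continuous.
Since $h_0=0$ and $h_1=k$, we have $\Phi[L]=k$.
\end{proof}

To invert $\Phi$ we regard a piece of a rope as a rope in its own right.

\begin{lemma}\label{l:piece}
To each rope $r$ and each interval $[a,b]\subset[0,1]$ that contains a cut of $r$
(the case $a=b$ is allowed) one can assign a reducible rope $r[a,b]$, depending
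continuously on $(r,a,b)$, with the following properties.
\begin{itemize}
\item[(a)] $r[0,1]=r$, and $r[t,t]=e$ for each cut $t$; also $e[a,b]=e$.
\item[(b)] If $a$ is a cut of $r$, then $r[a,b]\in U_0$. If $b$ is a cut, then
$r[a,b]\in U_1$. If both are cuts, then $\kappa(r[a,b])=k_r(a,b)$.
\item[(c)] If $q=r[s,t]$ for cuts $s<t$, then $q[u,1]=r[v,t]$ and $q[0,u]=r[s,v]$
for all $u\in[0,1]$, where $v=s+u(t-s)$.
\end{itemize}
\end{lemma}

The construction is given at the end of the section. For $q\in N$, let
$\lambda(q)$ be the loop traced by $q[a,b]$ as $(a,b)$ moves along the broken line
\[ (1,1)\to(0,1)\to(0,0). \]
Its first half runs from $e$ to $q$ in $U_1$ and its second half returns to $e$
in $U_0$, so it is a $k$-loop for $k=\kappa(q)$. It depends continuously on $q$.
By (K3), its class in $\pi_1(\Red)$ therefore depends only on $k$; call this class
$\beta(k)$. As $\lambda(e)$ is constant, $\beta(0)=1$.

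\begin{prop}\label{p:iso}
The map $\beta$ extends to a homomorphism $\Kh\to\pi_1(\Red)$ which is inverse
to $\Phi$.
\end{prop}

\begin{proof}
If $t$ is a cut of $r$, then $r[a,b]$ is defined for all $(a,b)$ in the rectangle
$Q_t=[0,t]\times[t,1]$. As $(a,b)$ moves straight from $(t,t)$ to $(0,1)$, the rope
$r[a,b]$ traces a path $\gamma(r,t)$ from $e$ to $r$. This path depends
continuously on $r\in U_t$ and is constant for $r=e$. We claim that, for cuts
$s\leqslant t$,
\begin{equation}\label{e:key}
[\,\gamma(r,t)\cdot\overline{\gamma(r,s)}\,]=\beta(k_r(s,t)),
\end{equation}
where the bar reverses a path. This is clear for $s=t$. For $s<t$, the point
$(s,t)$ lies in both of the convex sets $Q_t$ and $Q_s$. So each of the two paths
can be deformed to go first to $(s,t)$ and then straight on to $(0,1)$. The common
final segments cancel. What remains is the broken line
$(t,t)\to(s,t)\to(s,s)$, which traces the loop $\lambda(r[s,t])$ by (c). Together
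with (b), this proves \eqref{e:key}.

Given $k_1,k_2\in K$, tie them side by side on a rope $r\in N$, so that $1/2$ is a
cut, $k_r(1/2,1)=k_1$ and $k_r(0,1/2)=k_2$. By \eqref{e:key},
\[ \beta(k_1)\beta(k_2)
=[\,\gamma(r,1)\cdot\overline{\gamma(r,1/2)}\cdot
    \gamma(r,1/2)\cdot\overline{\gamma(r,0)}\,]
=\beta(k_1+k_2). \]
Hence $\beta$ extends to a homomorphism on $\Kh$. Taking inverses, we see that
\eqref{e:key} then holds for cuts $s,t$ in either order. Since $\beta(k)$ is
represented by a $k$-loop, $\Phi\circ\beta$ is the identity.

Now let $L$ be any loop in $\Red$. By compactness there are $0=T_0<\dots<T_n=1$
and $t_1,\dots,t_n$ such that $L_T\in U_{t_i}$ for $T\in[T_{i-1},T_i]$. Write
$r_i=L_{T_i}$. Along a lift of $L$ the value of the marking at $t_i$ stays
constant on $[T_{i-1},T_i]$, and therefore
\[ \Phi[L]=\sum_{i=1}^{n-1}k_{r_i}(t_{i+1},t_i). \]
On the other hand, the family of paths $\gamma(L_T,t_i)$ shows that the $i$th part
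of $L$ is homotopic, with fixed ends, to
$\overline{\gamma(r_{i-1},t_i)}\cdot\gamma(r_i,t_i)$. The paths $\gamma(r_0,t_1)$
and $\gamma(r_n,t_n)$ are constant, so \eqref{e:key} gives
\[ [L]=\prod_{i=1}^{n-1}[\,\gamma(r_i,t_i)\cdot\overline{\gamma(r_i,t_{i+1})}\,]
      =\prod_{i=1}^{n-1}\beta\bigl(k_{r_i}(t_{i+1},t_i)\bigr)
      =\beta(\Phi[L]). \qedhere \]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:piece}]
Let $G$ be the connected group of affine transformations
\[ (x,w)\mapsto(c_0+c_1x,\ w+p_0+xp_1),\qquad
   c_0\in\R,\quad c_1>0,\quad p_0,p_1\in\R^2. \]
They permute the planes orthogonal to $AB$ and keep them in order. If $a<b$ and
$[a,b]$ contains a cut, then $x(a)<x(b)$, so exactly one $g\in G$ takes $r(a)$ to
$A$ and $r(b)$ to $B$. Define
\[ r[a,b](u)=g(r(v)),\qquad v=a+u(b-a). \]
For $a=b$ put $r[a,b]=e$. In both cases $r[a,b]$ starts at $A$, and its
derivative at $u$ is
\[ \left(\frac{x'(v)}{m_r(a,b)},\ \
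   (b-a)\,w'(v)-\frac{x'(v)}{m_r(a,b)}\,\bigl(w(b)-w(a)\bigr)\right). \]
As $m_r(a,b)>0$, this proves continuity in the $C^1$-topology, also at $a=b$.

Property (a) is immediate. A cut of $r$ in $[a,b]$ becomes a cut of $r[a,b]$,
which gives reducibility and the first two assertions of (b). For the last
assertion of (b), join $g$ to the identity in $G$ and apply (K1): the moving arc
always lies between the planes through its ends. Property (c) follows from the
uniqueness of $g$, since $G$ is a group.
\end{proof}


\section{From reducible ropes to short ropes}

\begin{lemma}\label{l:cut}
Every short rope has a cut.
\end{lemma}

\begin{proof}
Let $n(c)$ be the number of solutions of $x(t)=c$. By Sard's theorem for $C^1$
functions of one variable, almost every $c\in(0,1)$ is a regular value of $x$. For
such $c$ the number $n(c)$ is odd, since $x(0)<c<x(1)$, and if $n(c)=1$ then the
solution is a cut. So for a rope without cuts the change of variables formula
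gives
\[ l(r)\geqslant\int_0^1|x'(t)|\,dt=\int_{\R}n(c)\,dc\geqslant 3. \qedhere \]
\end{proof}

Say that a smooth non-decreasing function $\phi:\R\to\R$ {\it straightens} the
rope $r=(x,w)$ if $\phi(0)=0$, $\phi(1)=1$ and $\phi\circ x$ is non-decreasing.
The path $(\phi\circ x,0)$ then has length $1$. The functions that straighten a
given rope form a convex set.

\begin{proof}[Proof of Theorem~\ref{t:red}]
By Lemma~\ref{l:cut}, $\Be\subset\Red$.

Each $r_0\in\Red$ has a neighbourhood $V$ all of whose ropes are straightened by
one and the same function. For $r_0=e$, take the ropes with $x'>0$ and the identity
function. For $r_0\neq e$, openness gives a neighbourhood $V$, not containing $e$,
and an interval $[s,t]$ with $s<t$ which consists of cuts of every rope in $V$.
After shrinking $V$ we can find an open interval $J\subset(0,1)$ which lies in
$x([s,t])$ for every rope in $V$. Let $\phi$ be smooth and non-decreasing, equal to
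$0$ to the left of $J$ and to $1$ to the right of $J$. If $\phi'(x(u))\neq0$, then
$x(u)\in J$, so $u$ is a cut and $x'(u)>0$. Thus $(\phi\circ x)'\geqslant0$.

The space $\Red$ is metrisable, so we can combine these functions by a locally
finite partition of unity. We obtain for each $r\in\Red$ a function $\phi_r$ that
straightens $r$, such that $\phi_r\circ x$ depends continuously on $r$ in the
$C^1$-topology and $\phi_e$ is the identity. For $0\leqslant\tau<1$ put
\[ D_{\tau}(r)=(1-\tau)\,r+\tau\,(\phi_r\circ x,\,0). \]
This is the image of $r$ under the diffeomorphism
\begin{equation}\label{e:diffeo}
(x,w)\mapsto\bigl((1-\tau)x+\tau\phi_r(x),\ (1-\tau)w\bigr)
\end{equation}
of $\R^3$, so it is a rope, and it has the same cuts as $r$. By the triangle
inequality,
\[ l(D_{\tau}(r))-1\leqslant(1-\tau)\,(l(r)-1). \]
Now let $H_T(r)=D_{\tau}(r)$ with $\tau=T\,l(r)/(l(r)+\epsilon)$, where
$0\leqslant T\leqslant1$. The homotopy $H_T:\Red\to\Red$ starts at the identity and
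fixes $e$. It never increases length, so it keeps $\Be$ inside itself. Finally,
\[ l(H_1(r))-1\leqslant\epsilon\,\frac{l(r)-1}{l(r)+\epsilon}<\epsilon. \]
Hence $H_1$ maps $\Red$ into $\Be$ and is a based homotopy inverse to the
inclusion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Theorem~\ref{t:red} and Propositions~\ref{p:flux} and~\ref{p:iso}, the
composite
\[ \pi_1(\Be)\longrightarrow\pi_1(\Red)\stackrel{\Phi}{\longrightarrow}\Kh \]
is an isomorphism which sends the class of every $k$-loop in $\Be$ to $k$.

Such loops exist for every $k$. Indeed, take $q\in N$ with $\kappa(q)=k$. The maps
\eqref{e:diffeo} preserve cuts and knot types, so $H_1\circ\lambda(q)$ is a
$k$-loop in $\Be$ whose halves lie in the open sets $U_1$ and $U_0$. The same is
true of all nearby loops, so it can be made generic by a small perturbation.

Thus $b_{\epsilon}(k)$ is defined, is independent of all choices, and is the image
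of $k$ under the inverse isomorphism $\Kh\to\pi_1(\Be)$.
\end{proof}


\section{Closing remarks}

The hypothesis $\epsilon\leqslant2$ entered only through Lemma~\ref{l:cut}. It
cannot be relaxed, since $\Be$ is simply connected for $\epsilon>2$ by \cite{Mos}.
The decomposition of knots into primes was not used.

Theorem~\ref{t:red} also gives another result of \cite{Mos}: for
$0<\epsilon\leqslant\epsilon'\leqslant2$ the inclusion $\Be\subset B_{\epsilon'}$
is a homotopy equivalence, because the inclusions of both spaces into $\Red$ are.

We have not reproved the theorem of Moriya and Sakai on the whole weak homotopy
type of $B_2$. We do, however, get a concrete model of the universal cover. The
paths $\gamma(r,t)$ show that $\Red$, and hence $\Be$, is connected. Since the
monodromy is an isomorphism, for $0<\epsilon\leqslant2$ the universal cover of
$\Be$ is the space of marked ropes of length less than $1+\epsilon$.


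\end{document}
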